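\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{xrem}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title[The structure of $\MakeLowercase{t}$-representable sumsets]{A short proof of the structure theorem for $\MakeLowercase{t}$-representable sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $A=\{0<a_1<\cdots<a_\ell<m\}$ be a set of integers with $\gcd(A)=1$ and $\ell\geq 2$, and let $(hA)^{(t)}$ consist of the integers having at least $t$ representations as a sum of $h$ elements of $A$. T\'afula proved that $(hA)^{(t)}$ is ``structured'' once $h\geq (1+o(1))\frac{1}{e}m\ell t^{1/\ell}$. We show by a single pigeonhole argument that it suffices to take
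 \[ h\geq 3m+\frac{m\,(2\,\ell!\,(t-1))^{1/\ell}}{\mu^{1-1/\ell}},\qquad \mu:=\min\{a_1,m-a_\ell\}, \]
 which is slightly stronger. We also show that the exponent of $\mu$ is optimal, thereby correcting an exponent in the explicit form of T\'afula's theorem.
\end{abstract}
\maketitle

\section{Introduction}
 Fix a set of integers
 \[ A=\{0=a_0<a_1<\cdots<a_\ell<a_{\ell+1}=m\},\qquad \gcd(A)=1,\quad \ell\geq 2, \]
 and put $[N]:=\{0,1,\ldots,N\}$. The set $hA$ of sums of $h$ elements of $A$ lies in $[hm]$, and there are two evident reasons for it to miss some $n\in[hm]$: it may be that $n$ is not a sum of elements of $A$ at all, or that $hm-n$ is not a sum of elements of the reflected set $m-A$. Nathanson \cite{nat72} proved in 1972 that nothing else is missed when $h$ is large. His threshold was lowered by Wu--Chen--Chen \cite{wcc11} and by Granville--Shakan \cite{gs20}, until Granville--Walker \cite{gw21} reached the sharp condition $h\geq m-\ell$.

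\subsection{\texorpdfstring{$t$}{t}-representables}
 A \emph{representation} of $n$ is a solution of $k_1a_1+\cdots+k_{\ell+1}a_{\ell+1}=n$ in non-negative integers, and its \emph{length} is $k_1+\cdots+k_{\ell+1}$. Let $r_A(n)$ count all representations of $n$, and let $r_{A,h}(n)$ count those of length at most $h$. For an integer $t\geq 1$, set
 \[ (hA)^{(t)}:=\{n\in\Z_{\geq 0} ~|~ r_{A,h}(n)\geq t\},\qquad \E_t(A):=\{n\in\Z_{\geq 0} ~|~ r_A(n)<t\}, \]
 and $\Fr_t(A):=\max(\E_t(A)\cup\{0\})$, which is finite (Remark \ref{finite}). Following T\'afula \cite{taf23}, we call $(hA)^{(t)}$ \emph{structured} if
 \begin{equation}
  (hA)^{(t)}=[hm]\setminus\big(\E_t(A)\cup(hm-\E_t(m-A))\big). \label{str}
 \end{equation}
 Nathanson \cite{nat21} obtained this for $h\geq m\ell(tm-1)+1$, and Zhou--Yang \cite{zy21} for $h\geq\sum_{i=2}^{\ell+1}(ta_i-1)-1$. T\'afula then gave two thresholds that grow only like $t^{1/\ell}$. The first is the following.

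 \begin{thm}[{\cite[Theorem 1.1]{taf23}}]\label{T1}
  Equality \eqref{str} holds whenever
  \[ h\geq\left\lfloor\frac{\Fr_t(A)+m}{a_1}\right\rfloor+\left\lfloor\frac{\Fr_t(m-A)+m}{m-a_\ell}\right\rfloor. \]
 \end{thm}

 The second threshold is explicit, and we prove it in a stronger form. Write
 \[ \mu:=\min\{a_1,\,m-a_\ell\}. \]

 \begin{thm}\label{T2}
  Equality \eqref{str} holds whenever some integer $D\geq 0$ satisfies
  \begin{equation}
   \binom{D+\ell-1}{\ell}\geq 2\mu(t-1)\qquad\text{and}\qquad h\geq 2m+\frac{Dm}{\mu}. \label{hyp}
  \end{equation}
  In particular, it holds whenever
  \begin{equation}
   h\geq 3m+\frac{m\,(2\,\ell!\,(t-1))^{1/\ell}}{\mu^{1-1/\ell}}. \label{expl}
  \end{equation}
 \end{thm}

 In the normalization of \cite{taf23}, this gives:

 \begin{cor}[{cf.\ \cite[Theorem 1.2]{taf23}}]\label{C3}
  Equality \eqref{str} holds whenever $h\geq C_{A,t}\,\frac{1}{e}m\ell t^{1/\ell}$, for a constant satisfying
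  \begin{equation}
   C_{A,t}\leq\bigg(1+\frac{4}{\ell}\bigg)\frac{e}{t^{1/\ell}}+\bigg(1+\frac{2}{\ell}\bigg)\frac{1+(\log 4\ell)/\ell}{\mu^{1-1/\ell}}. \label{CAt}
  \end{equation}
  Moreover, $C_{A,t}\leq 3e$ for all $\ell\geq 2$, and $C_{A,t}\leq 1+o(1)$ as $\ell\to\infty$, uniformly in $A$ and $t$.
 \end{cor}

 The constant $\frac{1}{e}$ is best possible, by the examples in \cite[Section 4]{taf23}.

 \begin{xrem}[The exponent of $\mu$]
  In \cite[Theorem 1.2]{taf23}, the last denominator of \eqref{CAt} is printed as $\mu$. The proof given there yields $\mu^{1-1/\ell}$, and the exponent is dropped in its final display. The printed version is false: Section \ref{sec4} gives a counterexample with $A=\{0,100,101,201\}$, and shows that $1-1/\ell$ cannot be increased for any $\ell$. The consequences $C_{A,t}\leq 3e$ and $C_{A,t}\leq 1+o(1)$ are unaffected.
 \end{xrem}

\subsection{The method}
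 In \cite{taf23}, the explicit threshold is reached in stages. A volume estimate for lattice points in simplices and an equidistribution lemma modulo $a_1$ give bounds for $r_A(n)$, and hence for $\Fr_t(A)$ and $\Fr_t(m-A)$. These are inserted into Theorem \ref{T1}, whose two terms are then merged by the AM-GM inequality.

 Our proof of Theorem \ref{T2} uses none of these steps. By symmetry, only $n\leq hm/2$ need be considered. For $n\leq ha_1$, the restriction on the length is vacuous. For the remaining $n$, it is enough to find $t$ sums that are congruent to $n$ modulo $m$, do not exceed $ha_1$, and have at most $h/2$ terms, since at most $h/2$ copies of $m$ complete each of them to $n$. The pigeonhole principle provides such sums.

 Reflecting about $hm/2$ and padding with copies of $m$ are devices from the case $t=1$ \cite{gs20,gw21}. Finding $t$ points in one residue class, and then moving them to any other class at the cost of the case $t=1$, is a discrete form of the idea behind the bound of Aliev--Fukshansky--Henk \cite{afh12} for $\Fr_t(A)$. The point here is to control the lengths of the sums along with their sizes. We also include a one-paragraph proof of Theorem \ref{T1}, which condenses T\'afula's. No earlier result on sumsets is assumed. The theorems of \cite{taf23} on $\Z^d$ are not considered.

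\section{Counting short sums modulo \texorpdfstring{$m$}{m}}\label{sec2}
 For $\bk=(k_1,\ldots,k_\ell)\in\Z_{\geq 0}^{\ell}$, write
 \[ \sigma(\bk):=k_1a_1+\cdots+k_\ell a_\ell,\qquad |\bk|:=k_1+\cdots+k_\ell. \]

 \begin{prop}\label{key}
  Assume \eqref{hyp}. For each integer $n$, at least $t$ vectors $\bk\in\Z_{\geq 0}^{\ell}$ satisfy
  \[ \sigma(\bk)\equiv n \pmod{m},\qquad \sigma(\bk)\leq ha_1,\qquad |\bk|\leq h/2. \]
 \end{prop}

 To move between residue classes we use a weak form of Schur's classical bound for the Frobenius number (see Brauer \cite{bra42}), with its usual proof.

 \begin{lem}\label{shift}
  Each residue class modulo $m$ contains $\sigma(\bw)$ for some $\bw\in\Z_{\geq 0}^{\ell}$ with $\sigma(\bw)<ma_1$ and $|\bw|<m$.
 \end{lem}
 \begin{proof}
  As $\gcd(A)=1$, each class modulo $a_1$ contains a sum of elements of $A$. A shortest such sum has at most $a_1-1$ terms, because its partial sums, the empty one included, are distinct modulo $a_1$. Adding copies of $a_1$, we see that each of the $m$ integers in $[(a_1-1)m,\,a_1m)$ is a sum of elements of $A$. Take the one in the given class modulo $m$, and discard its summands equal to $m$. What remains is some $\sigma(\bw)<ma_1$, and $|\bw|\leq\sigma(\bw)/a_1<m$.
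 \end{proof}

 \begin{proof}[Proof of Proposition \ref{key}]
  Put $b:=m/(2\mu)$. Since $2\mu\leq a_1+(m-a_\ell)\leq m$, we have $b\geq 1$. Consider
  \[ K:=\{\bk\in\Z_{\geq 0}^{\ell} ~|~ k_1+b(k_2+\cdots+k_\ell)\leq bD\}. \]
  By \eqref{hyp}, and because $a_i\leq m\leq 2ba_1$ for all $i$, every $\bk\in K$ satisfies
  \begin{equation}
   |\bk|\leq bD\leq h/2-m,\qquad \sigma(\bk)\leq 2a_1bD\leq (h-2m)a_1. \label{small}
  \end{equation}

  Each tuple $(k_2,\ldots,k_\ell)$ with sum $s\leq D$ extends to more than $b(D-s)$ elements of $K$. The total of $D-s$ over these tuples is the number of $(j,k_2,\ldots,k_\ell)\in\Z_{\geq 0}^{\ell}$ with sum at most $D-1$, which is $\binom{D+\ell-1}{\ell}$. Hence
  \[ \#K>b\binom{D+\ell-1}{\ell}\geq m(t-1), \]
  so $\sigma$ takes the same value $c$ modulo $m$ on some $t$ elements of $K$. Add to each of them the vector $\bw$ that Lemma \ref{shift} gives for the class of $n-c$. By \eqref{small}, the $t$ resulting vectors are as required.
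 \end{proof}

 \begin{rem}\label{finite}
  Fix any $D$ and $h$ satisfying \eqref{hyp}. If $n\geq ha_1$, each of these $t$ vectors extends to a representation of $n$ by adding copies of $m$. Thus $\E_t(A)$ is finite.
 \end{rem}

\section{The structure of \texorpdfstring{$(hA)^{(t)}$}{(hA)\^{}(t)}}\label{sec3}
 Padding a representation with zeros until it has exactly $h$ summands, and then replacing each summand $a$ by $m-a$, shows that
 \begin{equation}
  r_{A,h}(n)=r_{m-A,h}(hm-n). \label{sym}
 \end{equation}
 In particular, $r_{A,h}(n)$ is at most $r_A(n)$ and at most $r_{m-A}(hm-n)$, which gives the inclusion ``$\subseteq$'' in \eqref{str}. For the other inclusion, fix
 \[ n\in[hm]\qquad\text{with}\qquad r_A(n)\geq t,\quad r_{m-A}(hm-n)\geq t. \]
 We must show that $r_{A,h}(n)\geq t$. By \eqref{sym} we are free to \emph{reflect}, that is, to replace $(A,n)$ by $(m-A,\,hm-n)$. This preserves $m$, $\ell$, $\mu$ and the hypotheses of both theorems.

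\subsection{Proof of Theorem \ref{T1}}
 Call the two terms of the bound $H$ and $H'$, so that $h\geq H+H'$. Since
 \[ \frac{n}{m}+\frac{hm-n}{m}=h\leq (h-H)+(h-H'), \]
 we may assume, after reflecting if necessary, that $n/m\leq h-H$. Let $q\geq 0$ be the largest integer with $r_A(n-qm)\geq t$. Then $q\leq n/m$, and by maximality $n-qm\leq\Fr_t(A)+m$. So every representation of $n-qm$ has length at most $H$. Appending $q$ copies of $m$ gives at least $t$ representations of $n$ of length at most $H+q\leq h$.\hfill$\square$

\subsection{Proof of Theorem \ref{T2}}
 After reflecting if necessary, assume that $n\leq hm/2$.

 If $n\leq ha_1$, then every representation of $n$ has length at most $n/a_1\leq h$, so $r_{A,h}(n)=r_A(n)\geq t$. (This observation is also \cite[Lemma 3.1]{taf23}.)

 If $n>ha_1$, take the $t$ vectors of Proposition \ref{key}. For each of them we have $n=\sigma(\bk)+qm$ with an integer $0\leq q\leq n/m\leq h/2$. These are $t$ distinct representations of $n$, each of length $|\bk|+q\leq h$.

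 Finally, since $\binom{D+\ell-1}{\ell}\geq D^\ell/\ell!$, condition \eqref{expl} implies \eqref{hyp} with $D:=\lceil(2\mu\,\ell!\,(t-1))^{1/\ell}\rceil$.\hfill$\square$

\subsection{Proof of Corollary \ref{C3}}
 By \eqref{expl}, we can take
 \[ C_{A,t}:=\frac{3e}{\ell t^{1/\ell}}+\frac{\gamma}{\mu^{1-1/\ell}},\qquad\text{where }\ \gamma:=\frac{e}{\ell}(2\,\ell!)^{1/\ell}. \]
 The standard inequality $\ell!\leq e\sqrt{\ell}\,(\ell/e)^\ell$ gives
 \[ \gamma^\ell\leq 2e\sqrt{\ell}\leq 4\sqrt{4\ell}\leq\bigg(1+\frac{2}{\ell}\bigg)^{\ell}\bigg(1+\frac{\log 4\ell}{\ell}\bigg)^{\ell}, \]
 where the last step uses $(1+2/\ell)^\ell\geq 4$ for $\ell\geq 2$, and $1+y\geq e^{y/2}$ for $0\leq y\leq 2$. This proves \eqref{CAt}, and also $C_{A,t}\leq 3e/\ell+(2e\sqrt{\ell})^{1/\ell}=1+o(1)$. Since $2\,\ell!\leq\ell^\ell$, we have $\gamma\leq e$, and so $C_{A,t}\leq\frac{3}{2}e+e<3e$.\hfill$\square$

\section{An extremal family for the exponent of \texorpdfstring{$\mu$}{mu}}\label{sec4}
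 This section is not needed for the proofs above. Given integers $a,\ell\geq 2$, let
 \[ A:=\{0,\ a,\ a+1,\ \ldots,\ a+\ell-1,\ 2a+\ell-1\}, \]
 so that $m=2a+\ell-1$, $\mu=a$ and $m-A=A$. Put
 \[ h:=a^2,\qquad n:=(h+1)a,\qquad t:=r_A(n)\geq 1. \]

 \begin{prop}\label{example}
  With these choices, $(hA)^{(t)}$ is not structured, and
  \[ t\leq (a+1)(a^2+1)^{\ell-1}. \]
 \end{prop}
 \begin{proof}
  The difference $(hm-n)-n=a(a(\ell-1)-2)$ is a non-negative multiple of $a\in A$. Hence $n\in[hm]$ and $r_{m-A}(hm-n)=r_A(hm-n)\geq r_A(n)=t$, so $n$ belongs to the right-hand side of \eqref{str}. However, one of the $t$ representations of $n$ consists of $h+1$ copies of $a$, so $r_{A,h}(n)<t$.

  In any representation of $n$, the coefficients $k_2,\ldots,k_{\ell+1}$ lie in $[a^2]$ and determine $k_1$. Since $a_2\equiv 1\pmod{a}$, the values of $k_3,\ldots,k_{\ell+1}$ determine $k_2$ modulo $a$, leaving at most $a+1$ choices for it. This gives the bound on $t$.
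 \end{proof}

 \begin{cor}
  Fix $\ell\geq 2$ and $\theta>1-1/\ell$. There is no constant $C=C(\ell,\theta)$ such that \eqref{str} holds for all $A$ with $|A|=\ell+2$, all $t\geq 1$ and all $h\geq Cm\,(1+t^{1/\ell}/\mu^{\theta})$.
 \end{cor}
 \begin{proof}
  Let $a\to\infty$ in Proposition \ref{example}. Then $m=O(a)$ and $t^{1/\ell}\leq 2a^{2-1/\ell}$, so $m(1+t^{1/\ell}/\mu^\theta)=O(a+a^{3-1/\ell-\theta})=o(a^2)$, whereas \eqref{str} fails at $h=a^2$.
 \end{proof}

 \begin{rem}[An explicit counterexample]
  Take $\ell=2$ and $a=100$. Then $A=\{0,100,101,201\}$, $t<1010^2$, and \eqref{str} fails at $h=10^4$. With $\mu$ in place of $\mu^{1-1/\ell}$ in \eqref{CAt}, the threshold $C_{A,t}\,\frac{1}{e}m\ell t^{1/\ell}$ would be at most
  \[ 6m+\frac{4+2\log 8}{e}\cdot\frac{m\sqrt{t}}{\mu}<201\,(6+4\cdot 10.1)<10^4. \]
 \end{rem}

\begin{thebibliography}{9}

\bibitem{afh12}
I.~Aliev, L.~Fukshansky, and M.~Henk, \emph{Generalized Frobenius numbers: bounds and average behavior}, Acta Arith. \textbf{155} (2012); arXiv:1105.0841.

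\bibitem{bra42}
A.~Brauer, \emph{On a problem of partitions}, Amer. J. Math. \textbf{64} (1942), 299--312.

\bibitem{gs20}
A.~Granville and G.~Shakan, \emph{The Frobenius postage stamp problem, and beyond}, Acta Math. Hungar. \textbf{161} (2020), 700--718.

\bibitem{gw21}
A.~Granville and A.~Walker, \emph{A tight structure theorem for sumsets}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:2006.01041.

\bibitem{nat72}
M.~B. Nathanson, \emph{Sums of finite sets of integers}, Amer. Math. Monthly \textbf{79} (1972), 1010--1012.

\bibitem{nat21}
M.~B. Nathanson, \emph{Sums of finite sets of integers, II}, Amer. Math. Monthly \textbf{128} (2021); arXiv:2005.10809.

\bibitem{taf23}
C.~T\'afula, \emph{On the size and structure of $t$-representable sumsets}, arXiv:2304.08694.

\bibitem{wcc11}
J.-D. Wu, F.-J. Chen, and Y.-G. Chen, \emph{On the structure of the sumsets}, Discrete Math. \textbf{311} (2011), 408--412.

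\bibitem{zy21}
J.-Y. Zhou and Q.-H. Yang, \emph{On the structure of the $h$-fold sumsets}, arXiv:2012.12017.

\end{thebibliography}

\end{document}
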